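\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}

\title[Selection of diffusion rates]{Selection of diffusion rates among arbitrarily many phenotypes in a time-periodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the competition, with or without rare mutations, of any number of phenotypes that differ only in their diffusion rates, in a time-periodic habitat. This problem was proposed by Hutson, Mischaikow and Pol\'a\v{c}ik. Provided that suitable rates are present, we prove that a fixed part of the population keeps an intermediate rate, whatever the other competitors and the initial data, if and only if the environment is not separable. When the temporal variation is weak or fast, every solution splits into a sedentary and a dispersing class with explicit densities, and in a heterogeneous habitat no single rate is evolutionarily stable. At high frequency the selected rates are determined explicitly, and they are proportional to the frequency.
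\end{abstract}

\maketitle

\section{Introduction}\label{S1}
This paper concerns the mutation--selection system
\begin{equation}\label{model}
\begin{cases}
\tau\partial_tu_i=d_i\Delta u_i+u_i\big(m(x,t)-U\big)+\mu\Big(\sum_{k}\pi_{ik}u_k-u_i\Big),&x\in\Omega,\ t>0,\\
\nabla u_i\cdot\mathbf n=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
for $i=1,\dots,K$, where $U=u_1+\dots+u_K$ and $\Omega\subset\mathbb R^N$ is a smooth bounded domain. The growth rate $m$ is smooth and $1$-periodic in $t$, the parameter $\tau>0$ is the frequency, and $d_i>0$ is the diffusion rate of the $i$-th phenotype. Mutations occur at a rate $\mu\in[0,1]$, with $\pi_{ik}\ge0$ and $\sum_i\pi_{ik}=1$. The initial data are continuous and non-negative, and none of them vanishes identically. By the maximum principle, each $u_i$ is bounded, and it is positive for $t>0$.

We normalize $dx$ so that $\int_\Omega1=1$, and write $\bar y=\int y=\int_\Omega y\,dx$. For a periodic function $y$ we put $\hat y=\int_0^1y\,dt$. Our results concern the long-time averages
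\[
\av{y}=\lim_{L\to\infty}\frac1L\int_0^L\!\!\int_\Omega y\,dx\,dt .
\]
The limit is taken along a free ultrafilter on an arbitrary sequence $L\to\infty$. Thus every lower bound below holds for the lower limit, and every upper bound for the upper limit.

The basic question about \eqref{model} is which diffusion rates are selected. If $m=m(x)$ is non-constant, the slower of two phenotypes wins \cite{Hastings,DHMP}. See \cite{CL,LamLou24} for larger communities and \cite{LamLou17,PS} for rare mutations. For periodic $m$ and $K=2$, Hutson, Mischaikow and Pol\'a\v{c}ik \cite{HMP} showed by examples that either phenotype can win and that the two can coexist. They proposed the study of a model with many phenotypes and mutation.

Much of the subsequent progress has been on the linear problem. The conjecture in \cite{HMP} that the principal eigenvalue is monotone in $\tau$ was proved by Liu, Lou, Peng and Zhou \cite{LLPZ}, and the joint dependence on frequency and diffusion was studied in \cite{LiuLou}. The closest nonlinear work is that of Bai, He and Ni \cite{BHN}, who treat two phenotypes in limiting regimes of their rates; see also \cite{LiWang}. Arbitrary $K$ is considered in \cite{LLM}, but there competition acts only through the total population sizes. For conditional dispersal we refer to \cite{CCL}. When $K\ge3$, system \eqref{model} has no comparison principle, and we know of no earlier general selection theorem for it with periodic $m$.

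Some environments have to be set aside. For $0\le\tau<\infty$ we call $m$ \emph{$\tau$-separable} if
\[
m(x,t)=\tau b'(t)/b(t)+b(t)X(x)
\]
for some $X$ and some periodic $b>0$. We call $m$ \emph{$\infty$-separable} if $m=X(x)+b(t)$. For $m>0$ and $0<\tau<\infty$, separability means that the positive periodic solution of $\tau\partial_t\theta=\theta(m-\theta)$ is a product $b(t)X(x)$. It is exceptional: it fails for all $\tau\in[0,\infty]$ as soon as $\nabla m(x,\cdot)$ changes direction at one point $x$.

Selection can only act on rates that are present. For $\eta>0$ we use the condition
\begin{equation}\label{H}
d_i\in[\tau,2\tau]\ \text{for some } i,\qquad \min_i d_i\le\eta/\tau,\qquad \mu\le\eta\min\{\tau,1/\tau\}.
\end{equation}
The number of the other phenotypes and their rates are unrestricted, and $\mu=0$ is allowed. Our first result says that slow and fast diffusers cannot take over, even jointly.

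\begin{theorem}\label{T1}
Let $m>0$, and let $\mathcal T$ be a compact subset of $(0,\infty]$ such that $m$ is not $\tau$-separable for any $\tau\in\mathcal T$. There is $\eta=\eta(\Omega,m,\mathcal T)>0$ such that, if $\tau\in\mathcal T$ is finite and \eqref{H} holds, then every solution of \eqref{model} satisfies
\[
\sum_{\eta\tau\le d_i\le\tau/\eta}\av{u_i}\ \ge\ \eta .
\]
\end{theorem}

The conclusion fails at frequency $\tau$ for every $\tau$-separable $m>0$, and the order $1/\tau$ of the bound on $\min_id_i$ is optimal. These facts are shown in Examples \ref{E1} and \ref{E2}.

The next result is uniform over all frequencies. Let $\theta_d$ be the positive periodic solution of \eqref{model} for a single phenotype with rate $d$. We call $d$ \emph{evolutionarily stable} if no rate can invade it, that is, if the principal Neumann eigenvalue of $\tau\partial_t-d'\Delta-(m-\theta_d)$ is non-negative for every $d'>0$.

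\begin{theorem}\label{T2}
Let $m>0$, and suppose that $m$ is not $\tau$-separable for any $\tau\in[0,\infty]$. There is $\eta=\eta(\Omega,m)>0$ such that for all $\tau>0$:
\begin{itemize}
\item[(i)] if \eqref{H} holds, every solution of \eqref{model} satisfies $\sum_i\min\{d_i,1+\tau\}\av{u_i}\ge\eta\tau$;
\item[(ii)] every evolutionarily stable rate $d$ satisfies $\eta\tau\le d\le\tau/\eta$.
\end{itemize}
\end{theorem}

We do not know whether the stronger conclusion of Theorem \ref{T1} is also uniform as $\tau\to0$.

When the temporal variation is weak or fast, the outcome of selection can be identified. Fix a smooth $m_0(x)>0$ and a smooth periodic $g$ with $\hat g=0$, and let
\[
m=m_0+\eps g,\qquad 0<\eps\le1,\qquad a_*=\min_{\overline\Omega}m_0 .
\]
Let $0=\lambda_0<\lambda_1\le\cdots$ be the Neumann eigenvalues of $-\Delta$, with real orthonormal eigenfunctions $e_k$. Put $\omega_n=2\pi n$, write $g=\sum_{n\ne0}g_n(x)e^{\ii\omega_nt}$ and $g_{n,k}=\int g_ne_k$, and define
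\begin{equation}\label{R}
R(c)=\sum_{n\ne0}\sum_{k\ge1}\frac{c\lambda_k}{c^2\lambda_k^2+\omega_n^2}\,|g_{n,k}|^2,\qquad c>0 .
\end{equation}

\begin{theorem}\label{T3}
Consider a sequence of solutions of \eqref{model}, along which $\eps,\tau,K,d_i,\mu,\pi_{ik}$ and the initial data may all vary. Assume that
\[
\sigma:=\eps/\tau\to0,\qquad \tau\to\tau_*\in(0,\infty],\qquad \mu+\min_id_i=o(\eps^2/\tau),
\]
and that some $d_i$ lies in $[\tau,2\tau]$. Assume also that $g$ is not of the form $b'(t)+\tau_*^{-1}m_0(x)b(t)$ with $b$ periodic. Set
\[
V=\sum_{d_i>\sigma^{1/3}}u_i,\qquad \nu=\sum_{d_i>\sigma^{1/3}}\av{u_i}\,\delta_{d_i/\tau}.
\]
\begin{itemize}
\item[(i)] The measures $\nu$ are tight in $(0,\infty)$, and
\[
\av{|V-a_*|}\to0,\qquad \av{|(U-V)-(m_0-a_*)|}\to0 .
\]
\item[(ii)] Let $\tau_*=\infty$, and suppose that $\min_i|d_i/\tau-c^\circ|\to0$ for some $c^\circ>0$. Then every limit $\nu_\infty$ of $\nu$ satisfies $\int R\,d\nu_\infty\ge a_*R(c^\circ)$. In particular, if $c^\circ$ maximizes $R$, then $\nu_\infty$ is carried by the finite set of maximizers of $R$.
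\item[(iii)] If $m_0$ is non-constant, then for all $(\eps,\tau)$ far enough along the sequence no rate is evolutionarily stable.
\end{itemize}
\end{theorem}

Theorem \ref{T3} covers $\eps\to0$ at any fixed frequency, and $\tau\to\infty$ at fixed amplitude. In both limits the equations with fixed rates reduce to the autonomous ones, where slow diffusion is favored. Nevertheless a fraction $\min m_0/\bar m_0$ of the population disperses at rates of order $\tau$. This fraction does not depend on the size or the shape of the variation. As an illustration of (ii), if $g=e_k(x)\cos2\pi t$ with $k\ge1$, the dispersers adopt the single rate $d\sim2\pi\tau/\lambda_k$. Polymorphisms in dispersal had been observed in patch models with fluctuating environments \cite{MH,MKO}.

Sect.~\ref{S2} contains the proofs of Theorems \ref{T1} and \ref{T2}, and Sect.~\ref{S3} contains the two examples. Theorem \ref{T3} is proved in Sect.~\ref{S4}. The high-frequency cases of the first two theorems are deduced from its part (i), whose proof uses only Subsection \ref{S21}.

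\section{Selection for intermediate rates}\label{S2}

\subsection{An inequality for the growth rate}\label{S21}
Put $T=1/\tau$, $c_i=d_i/\tau$, $\kappa=\mu/\tau$ and $F=T(m-U)$. Then \eqref{model} takes the form
\begin{equation}\label{sys}
\partial_tu_i=c_i\Delta u_i+Fu_i+q_i,\qquad q_i\ge-\kappa u_i,\qquad \sum_i|q_i|\le2\kappa U .
\end{equation}
All our arguments apply to any bounded positive classical solution of \eqref{sys} with Neumann conditions. Constants $C$ never depend on $K$, on the rates or on the solution.

Integration gives $\tau\bar U'\le(\|m\|_\infty+2)\bar U-\int U^2$. After an integer shift of time, we may therefore assume that the $u_i$ are positive for $t\ge0$ and that
\[
\bar U(t)\le C\quad(t\ge0),\qquad \av{U^2}\le C .
\]
We shall use freely that $\av{\Phi'}=0$ if $\Phi(t)$ is bounded, and that $\av{\Phi'}\le0$ if $\Phi$ is bounded above. We also use
\begin{equation}\label{heat}
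\|e^{t\Delta}y-\bar y\|_\infty\le Ce^{-\lambda_1t}\|y\|_1\qquad(t\ge1).
\end{equation}

The next lemma tests the equation for $\log u_i$ against a density. This device goes back to Donsker and Varadhan \cite{DV}, and it underlies \cite[Lemma 2.1]{LLPZ}. The resulting sum of Fisher information and kinetic energy is familiar from Schr\"odinger bridges \cite{CGP}. Averaging logarithmic growth rates along an orbit is standard for Lotka--Volterra equations \cite{HS}.

\begin{lemma}\label{L1}
Let $\rho(x,t)>0$ be of class $C^1$, with $\rho$, $1/\rho$, $\nabla\rho$, $\partial_t\rho$ bounded and $\bar\rho$ constant. Let $\psi$ solve $-\Delta\psi=\partial_t\rho$ with Neumann conditions. Then for every $i$,
\[
\av{F\rho}\le\kappa\bar\rho+\frac{c_i}4\av{|\nabla\rho|^2/\rho}+\frac1{4c_i}\av{|\nabla\psi|^2/\rho}.
\]
\end{lemma}

\begin{proof}
The function $w=\log u_i$ satisfies $\partial_tw\ge c_i\Delta w+c_i|\nabla w|^2+F-\kappa$. Hence
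\begin{align*}
\frac d{dt}\int\rho w&\ge\int(\nabla\psi-c_i\nabla\rho)\cdot\nabla w+c_i\int\rho|\nabla w|^2+\int(F-\kappa)\rho\\
&\ge\int(F-\kappa)\rho-\int\frac{|\nabla\psi-c_i\nabla\rho|^2}{4c_i\rho}.
\end{align*}
The quantity $\int\rho w$ is bounded above. The cross term $\int\nabla\psi\cdot\nabla\rho/\rho=\frac d{dt}\int\rho\log\rho$ has average zero. Averaging gives the claim.
\end{proof}

Write $Q[\rho](t)=\int(|\nabla\rho|^2+|\nabla\psi|^2)/\rho$. If some $c_i$ lies in $[1,2]$, the lemma gives
\begin{equation}\label{probe}
\av{F\rho}\le\kappa\bar\rho+\av{Q[\rho]} .
\end{equation}

\subsection{A test function}
Non-separability enters through the following construction.

\begin{lemma}\label{L2}
Suppose that $m>0$ is not $\tau_*$-separable, where $0\le\tau_*<\infty$. There are $\gamma,C>0$ with the following property. For all $\tau>0$ near $\tau_*$ there is a smooth periodic $\varphi$, satisfying the Neumann condition, such that $\rho=\tau\partial_t\varphi+m\varphi$ has $\bar\rho=1$ and
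\[
\varphi,\rho\ge1/C,\qquad\|\varphi\|_{C^2}+\|\rho\|_{C^1}\le C,\qquad -\av{\rho\,\partial_t\log\varphi}-\av{Q[\rho]}\ge\gamma .
\]
\end{lemma}

\begin{proof}
Let $\varphi^0>0$ be the periodic solution of $\tau_*\partial_t\varphi^0+m\varphi^0=1$. If $\partial_t\log\varphi^0$ were independent of $x$, we would have $1/\varphi^0=b(t)X(x)$ and $m=\tau_*b'/b+bX$. Therefore
\[
\zeta=\int\partial_t\log\varphi^0\,dx-\partial_t\log\varphi^0\not\equiv0 .
\]
Let $\rho^\delta=1+\delta\zeta$, and let $\varphi^\delta$ be the periodic solution of $\tau_*\partial_t\varphi^\delta+m\varphi^\delta=\rho^\delta$. Since $\av{\partial_t\log\varphi^\delta}=0$,
\[
-\av{\rho^\delta\partial_t\log\varphi^\delta}-\av{Q[\rho^\delta]}=\delta\av{\zeta^2}+O(\delta^2).
\]
Fix a small $\delta>0$ for which this is positive, and call the value $2\gamma$.

To obtain the boundary condition, set $\tilde\varphi=e^{s\Delta}\varphi^\delta$ with $s>0$. Then put $\varphi=\tilde\varphi+\alpha(t)$, where $\alpha$ is the periodic solution of
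\[
\tau\alpha'+\bar m\alpha=1-\int(\tau\partial_t\tilde\varphi+m\tilde\varphi).
\]
This gives $\bar\rho=1$. Let $s\to0$ and $\tau\to\tau_*$. The function $\tilde\varphi$ and each of its time derivatives converge in $C(\overline\Omega)\cap H^1(\Omega)$, uniformly in $t$. So the right-hand side tends to zero in $C^2$. The same is true of $\alpha$, by the maximum principle for its equation and the differentiated equations, since $\bar m>0$. Consequently $\varphi,\partial_t\varphi,\rho,\partial_t\rho$ converge uniformly, and $\nabla\rho$ converges in $L^2$, to the corresponding quantities for $\varphi^\delta,\rho^\delta$. It remains to fix a small $s$.
\end{proof}

Take $\varphi$ from Lemma \ref{L2}, put $\cL\varphi=\partial_t\varphi+F\varphi$, and assume that some $c_i\in[1,2]$. Since $U=m-\tau F$, we have the pointwise identity
\begin{equation}\label{square}
F\rho-U\cL\varphi=\tau\varphi\,(F+\partial_t\log\varphi)^2-\rho\,\partial_t\log\varphi .
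\end{equation}
Let $\xi(t)$ be a $C^1$ function with $0\le\xi\le1$ and $|\xi'|\le1$, and write $\Xi=\av{|\xi'|}+\kappa$. The density $\rho_\xi=\xi\rho+1-\xi$ satisfies $\rho_\xi\ge\xi\rho$ and $\rho_\xi\ge1/C$, so that $Q[\rho_\xi]\le\xi Q[\rho]+C|\xi'|$. Also, $\av{\xi y}=\av\xi\av y+O(\av{|\xi'|})$ for bounded periodic $y(t)$, by an integration by parts. Thus \eqref{probe} for $\rho_\xi$, together with \eqref{square}, yields
\begin{equation}\label{main}
\gamma\av\xi+\av{(1-\xi)F}+\av{\xi U\cL\varphi}\le C\,\Xi .
\end{equation}

For any partial sum $Y=\sum_{i\in\mathcal I}u_i$ we have two lower bounds:
\begin{align}
\av{\xi Y\cL\varphi}&\ge-C\sum_{i\in\mathcal I}c_i\av{u_i}-C\,\Xi,\label{slow}\\
\av{\xi Y\cL\varphi}&\ge-C(1+T)\av{\xi Y}-C\,\Xi.\label{rare}
\end{align}
The first follows by averaging $\frac d{dt}(\xi\int Y\varphi)$. For the second, averaging $(\xi\bar Y)'$ gives $|\av{\xi YF}|\le C\,\Xi$, while $F\le CT$ gives $F(\varphi-\max\varphi)\ge-CT$.

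\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that the assertion fails along a sequence $\eta\to0$, with $\tau\to\tau_*\in\mathcal T$. If $\tau_*=\infty$, this contradicts Theorem \ref{T3}(i) with $\eps=1$, $m_0=\hat m$ and $g=m-\hat m$.

Let $\tau_*<\infty$. Then $T$ is bounded above and below, $\kappa\to0$, $F\le C$ and $\av{F^2}\le C$. Write $U=Z+Y+W$, where the three terms collect the phenotypes with $c_i<\eta$, with $\eta\le c_i\le1/\eta$, and with $c_i>1/\eta$. By assumption $\av Y<\eta$. Applying \eqref{slow} to $Z$ and \eqref{rare} to $Y$, we obtain from \eqref{main}
\begin{equation}\label{main2}
\gamma\av\xi+\av{(1-\xi)F}+\av{\xi W\cL\varphi}\le C\av{|\xi'|}+o(1).
\end{equation}

\emph{Step 1. The function $a=\bar W$ satisfies}
\begin{equation}\label{mix}
\av{(1+U)|W-a|}\to0,\qquad\av{|a'-a\bar F|}\to0 .
\end{equation}
Duhamel's formula on $[t-\sqrt\eta,t]$ and \eqref{heat} give
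\[
\av{|W-a|}\le Ce^{-\lambda_1/\sqrt\eta}+C\sqrt\eta\to0 .
\]
On an interval $[n-1,n+1]$ we have $u_i\le y_i+z_i$. Here $y_i$ solves $\partial_ty=c_i\Delta y+Fy$ with initial value $u_i(n-1)$, and $z_i$ solves the same equation with source $|q_i|$ and zero initial value. Let $y$ and $z$ be their sums over $c_i>1/\eta$. By \eqref{heat} and $F\le C$, we have $y\le C$ on $[n,n+1]$. Moreover $\bar z'\le C\bar z-T\int Uz+C\kappa$, so $\int_n^{n+1}\!\int(1+U)z\le C\kappa$.

On $[n,n+1]$ we have $|W-a|\le\min\{|W-a|,C\}+z$. The first limit in \eqref{mix} now follows from the Cauchy--Schwarz inequality. The second follows from the first and from $a'=\int FW+O(\kappa)$.

\emph{Step 2. We have $\av F\to0$.} Given $\vartheta\in(0,1)$, choose a smooth $\beta:[0,\infty)\to[0,1]$ which equals $1$ near $0$, vanishes on $[\vartheta,\infty)$, and satisfies $|s\beta'(s)|\le\vartheta$. By \eqref{mix},
\[
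\av{|\beta(a)'|}\le C\vartheta+o(1),\qquad \av{(1-\beta(a))\bar F}=\av{(1-\beta(a))a'/a}+o(1)=o(1).
\]
Take $\xi(t)=\int_t^{t+1}\beta(a(s))\,ds$. Then $\av{|\xi'|}+\av{|\xi-\beta(a)|}\le C\vartheta+o(1)$. Hence
\[
\av{\xi W}\le C\vartheta+o(1),\qquad |\av{(1-\xi)F}|\le C\sqrt\vartheta+o(1).
\]
Now \eqref{main2}, with \eqref{rare} for $W$, gives $\av\xi\le C\sqrt\vartheta+o(1)$. Since $|\av{\xi F}|\le C\av\xi^{1/2}$ and $\vartheta$ is arbitrary, $\av F\to0$.

\emph{Step 3. Conclusion.} Put $\zeta=\varphi-\bar\varphi$ and $a_s(t)=s^{-1}\int_t^{t+s}a$. For small $\delta>0$, apply \eqref{probe} to the densities $1\pm\delta a_s\zeta$. By Step 2, $\limsup|\av{a_sF\zeta}|\le C_s\delta$, so $\av{a_sF\zeta}\to0$. Since $\av{|a-a_s|}\le s\av{|a'|}\le Cs$ and $a$ is bounded, we get $\av{aF\zeta}\to0$. By \eqref{mix},
\[
\av{W\cL\varphi}=\av{a\bar\varphi'+a\bar F\bar\varphi}+\av{aF\zeta}+o(1)=\av{(a\bar\varphi)'}+o(1)=o(1).
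\]
With $\xi=1$, inequality \eqref{main2} now reads $\gamma\le o(1)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) For $\tau\ge1$ the claim follows from Theorem \ref{T1} with $\mathcal T=[1,\infty]$. Suppose that it fails along a sequence $\eta\to0$ with $\tau\le1$ and $\tau\to\tau_*\in[0,1]$. Take $\xi=1$ in \eqref{main}. Use \eqref{slow} for the phenotypes with $d_i\le1$, and \eqref{rare} for the others. This gives the contradiction
\[
\gamma\le CT\sum_i\min\{d_i,1\}\av{u_i}+C\kappa\le C\eta .
\]

(ii) Let $d$ be evolutionarily stable, and put $u_1=\theta=\theta_d$. Take $d_2=\tau$, and take $d_3>0$ as small as we please. Let $(\lambda_i^*,\phi_i)$ be the principal eigenpair of $\tau\partial_t-d_i\Delta-(m-\theta)$, and set
\begin{equation}\label{virtual}
u_i=s\,e^{-\lambda_i^*t/\tau}\phi_i,\qquad i=2,3,\quad s>0 .
\end{equation}
These functions are bounded because $\lambda_i^*\ge0$. The triple $(u_1,u_2,u_3)$ solves \eqref{sys} with $q_i=Tu_i(u_2+u_3)$, and $u_2,u_3,\kappa$ tend to zero with $s$. So (i) gives $d\ge\tau/C$ for all $\tau$. Theorem \ref{T1} gives $d\le C(\tau_0)\tau$ for $\tau\ge\tau_0>0$.

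It remains to bound $c=d/\tau$ for small $\tau$. Letting $s\to0$, we see that \eqref{probe} holds with $F=T(m-\theta)$ and $\kappa=0$. Apply it to $\rho=m/\bar m-\delta$, where $2\delta=\min(m/\bar m)$. The equation for $\theta$ gives
\[
-\av F=c\av{|\nabla\log\theta|^2},\qquad \av{Fm/\bar m}=T\av{(m-\theta)^2/\bar m}-\av{\theta\,(1/\bar m)'} .
\]
Since $\theta\le\max m$, we obtain $c\av{|\nabla\theta|^2}+T\av{(m-\theta)^2}\le C$. The Poincar\'e inequality then gives
\[
\av{(m-\bar m)^2}\le C(\tau+1/c).
\]
The left-hand side is positive, because $m$ is not $0$-separable. Hence $c\le C$ for small $\tau$.
\end{proof}

\section{Failure of selection in the excluded cases}\label{S3}
In both examples $m>0$, $K=2$, $\mu=0$ and $d_2=\tau$. Let $\theta=\theta_{d_1}$ and $F=T(m-\theta)$. Let $G$ differ from $F$ by a periodic function of $t$ with mean zero. The invasion exponent $\Lambda_2$ of the second phenotype is determined by
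\[
\partial_t\phi=\Delta\phi+(G-\Lambda_2)\phi,
\]
where $\phi>0$ is periodic, satisfies the Neumann condition, and has maximum $1$.

Harnack's inequality \cite{Huska} gives $\phi\ge1/C$, where $C$ depends only on $\Omega$ and a bound for $|G|$. We have
\[
\Lambda_2\av\phi=\av{G\phi},\qquad \av{|\nabla\phi|^2}=\av{(G-\Lambda_2)\phi(\phi-\bar\phi)} .
\]
Hence $\av{|\nabla\phi|^2}\le C\av{G^2}$. Dividing the equations for $\phi$ and $\theta$ by these functions, we find
\begin{equation}\label{inv}
\Lambda_2=\av F+\av{|\nabla\log\phi|^2}\le-c_1\av{|\nabla\log\theta|^2}+C\av{G^2}.
\end{equation}
If $\Lambda_2<0$, then $(\theta,0)$ is linearly stable and attracts nearby positive solutions \cite{Hess}.

\begin{example}[Separable environments]\label{E1}
Let $m=\tau b'/b+bX>0$. Averaging in time shows that $X>0$. If $X$ is constant, then $((1-s)bX,sbX)$ is a solution for every $s\in(0,1)$, so $\av{u_2}$ can be arbitrarily small.

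Let $X$ be non-constant. The function $z=\theta/b$ lies between $\min X$ and $\max X$ and solves $\partial_tz=c_1\Delta z+Tbz(X-z)$. Multiplying by $X/z-1$ gives
\[
T\av{b(X-z)^2}=c_1\av{\nabla X\cdot\nabla\log z-X|\nabla\log z|^2}.
\]
As $c_1\to0$, this shows that $\nabla\log z$ is bounded in $L^2$ and that $z\to X$ in $L^2$. Thus $\nabla\log z\rightharpoonup\nabla\log X$, and by lower semicontinuity the right-hand side is $o(c_1)$. With $G=Tb(X-z)$, inequality \eqref{inv} becomes
\[
\Lambda_2\le-c_1\int|\nabla\log X|^2+o(c_1)<0 .
\]
So for every small $d_1$ there are positive solutions with $u_2\to0$. In both cases the conclusion of Theorem \ref{T1} fails for every $\eta$.
\end{example}

\begin{example}[No sufficiently slow phenotype]\label{E2}
Let $\hat m$ be non-constant, let $d_1=\Lambda/\tau$ with $\Lambda$ fixed, and let $\tau\to\infty$. Then $c_1=\Lambda T^2$ and $|F|\le T\max m$. Since $\av{F\theta}=0$,
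\[
T\av{(\hat m-\theta)^2}=\av{F\hat m}+T\av{(m-\hat m)\theta}.
\]
The first term is at most $Cc_1$ by Lemma \ref{L1}. The second is $O(T^2)$ by \eqref{osc} below. Hence $\theta\to\hat m$ in $L^2$, and \eqref{inv} with $G=F$ gives
\[
\limsup\Lambda_2/T^2\le C-\Lambda\int|\nabla\log\hat m|^2,
\]
with $C$ independent of $\Lambda$. For large $\Lambda$ this is negative. Thus the order $1/\tau$ in \eqref{H}, and in Theorem \ref{T3} with $\eps=1$, cannot be enlarged.
\end{example}

\section{Asymptotic behavior under weak or fast variation}\label{S4}
We work under the assumptions of Theorem \ref{T3}, and all limits are taken along the given sequence. Thus $T\to T_*=1/\tau_*<\infty$, $\sigma=\eps T\le T$, and $\kappa+\min c_i=o(\sigma^2)$. Put
\[
h=m_0-U,\qquad F=Th+\sigma g,\qquad \Pi(t)=-\int Fh,\qquad P=-\av F .
\]
The proof compares two estimates for $\av\Pi$. The slowest phenotype forces $\av\Pi\ge a_*P-o(\sigma^2)$. On the other hand, only dispersing phenotypes contribute to $\Pi$ at leading order, and their total density cannot exceed $a_*$.

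\subsection{A priori estimates}
For $n\ne0$ let $S_n(c)=(\ii\omega_n-c\Delta)^{-1}$. The Neumann Laplacian generates a strongly continuous analytic semigroup on $C(\overline\Omega)$ \cite{Stewart}. Its spectrum is real, and $0$ is a simple pole of its resolvent. Therefore
\[
\|S_n(c)\zeta\|_\infty\le C\|\zeta\|_\infty\qquad\text{uniformly in $n$ and $c$}.
\]
Moreover, $c\mapsto S_n(c)\zeta$ extends to a continuous map from $[0,\infty]$ to $C(\overline\Omega)$, with $S_n(0)\zeta=\zeta/\ii\omega_n$ and $S_n(\infty)\zeta=(\int\zeta)/\ii\omega_n$.

For smooth $\zeta(x)$, equation \eqref{sys} gives
\begin{equation}\label{star}
\frac d{dt}\Big(e^{-\ii\omega_nt}\!\int u_iS_n(c_i)\zeta\Big)=e^{-\ii\omega_nt}\int\big((Fu_i+q_i)S_n(c_i)\zeta-u_i\zeta\big).
\end{equation}
Let $G$ be smooth and periodic with $\hat G=0$. Averaging \eqref{star} and summing over the Fourier modes of $G$, we obtain
\begin{equation}\label{osc}
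\sum_i|\av{Gu_i}|\le C_G\av{(|F|+\kappa)U}.
\end{equation}

\begin{lemma}\label{L3}
We have
\[
|P|+T\av{h^2}\le C\sigma^2,\qquad a_*P\le\av\Pi+o(\sigma^2),\qquad \av V\le a_*+o(1).
\]
\end{lemma}

\begin{proof}
Lemma \ref{L1} for the slowest phenotype gives $\av{F\rho}\le o(\sigma^2)$ for each fixed smooth $\rho(x)>0$. Integrating \eqref{sys} gives $\av{FU}=o(\sigma^2)$, so $\av\Pi=-\av{Fm_0}+o(\sigma^2)$. Choose $\rho=1$ and $\rho=m_0-a_*+\delta$, with $0<\delta<a_*$. We get
\begin{equation}\label{lower}
P\ge-o(\sigma^2),\qquad\av\Pi\ge(a_*-\delta)P-o(\sigma^2).
\end{equation}
Next,
\begin{equation}\label{balance}
\av\Pi+T\av{h^2}=-\sigma\av{gh}=\sigma\av{gU}.
\end{equation}
Thus $T\av{h^2}\le C\sigma\av{h^2}^{1/2}+o(\sigma^2)$, and hence $\av{F^2}\le C\sigma^2$. The right-hand side of \eqref{osc} is then $O(\sigma)$, so that of \eqref{balance} is $O(\sigma^2)$. Together with \eqref{lower}, this proves the first two claims. In particular $\av{h^2}\le C\sigma$.

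For a smooth $\phi(x)$ satisfying the Neumann condition,
\[
c_i\av{u_i\Delta\phi}=-\av{(Thu_i+\sigma gu_i+q_i)\phi}.
\]
Divide by $c_i$, sum over $c_i>T\sigma^{1/3}$, and use \eqref{osc} with $G=g\phi$. This gives
\[
|\av{V\Delta\phi}|\le C_\phi\frac{T\sigma^{1/2}+\sigma^2}{T\sigma^{1/3}}\to0 .
\]
Take $\Delta\phi=\zeta-1$, where $\zeta$ is any smooth probability density. Then $\av V=\av{V\zeta}+o(1)\le\int m_0\zeta+o(1)$. The infimum over $\zeta$ gives the last claim.
\end{proof}

\subsection{The linear response}
Let $\nu^0$ be a non-negative measure on $[0,\infty]$ of mass $\bar m_0$. It will represent the current distribution of the scaled rates. Define
\[
B_n=\frac{m_0-\bar m_0}{\ii\omega_n}+\int S_n(c)\,\nu^0(dc).
\]
Below, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the Hermitian product and the norm of $L^2(\Omega)$.

\begin{lemma}\label{L4}
For each $n\neq0$, the equation $f_n+T_*B_nf_n=g_n$ has a unique solution in $L^2(\Omega)$. The function
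\[
r(c)=\sum_{n\ne0}\re(S_n(c)f_n,f_n)=\sum_{n\ne0}\sum_{k\ge1}\frac{c\lambda_k|(f_n,e_k)|^2}{c^2\lambda_k^2+\omega_n^2}
\]
is continuous on $[0,\infty]$. There is $C_0$, independent of $\nu^0$, such that
\[
C_0^{-1}\min\{c,1/c\}\le r(c)\le C_0\min\{c,1/c\}.
\]
\end{lemma}

\begin{proof}
The operators $B_n$ are uniformly bounded on $L^2$ and on $H^1$, and
\[
\re(B_nf,f)\ge0,\qquad\re(\nabla B_nf,\nabla f)\ge-C\|f\|\,\|\nabla f\| .
\]
So $1+T_*B_n$ is coercive on $L^2$. It is also coercive on $H^1$ with the squared norm $\|\nabla f\|^2+C'\|f\|^2$, if $C'$ is large. The Lax--Milgram lemma gives existence, uniqueness and $\|f_n\|_{H^1}\le C\|g_n\|_{H^1}$. The continuity of $r$ and the upper bound follow.

Suppose that $g_n=\beta_n(1+T_*m_0/\ii\omega_n)$ for all $n$, with constants $\beta_n$. Then $g=b'+T_*m_0b$ for $b=\sum\beta_ne^{\ii\omega_nt}/\ii\omega_n$, which is excluded. So we can fix $n$ such that $g_n$ has positive distance from the line spanned by $1+T_*m_0/\ii\omega_n$. This function equals $(1+T_*B_n)1$ for every $\nu^0$. Hence $\|f_n-\int f_n\|\ge1/C$. By the $H^1$ bound, there is a fixed $k_0$ with $\sum_{1\le k\le k_0}|(f_n,e_k)|^2\ge1/C$. This gives the lower bound.
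\end{proof}

If $T_*=0$, then $f_n=g_n$ and $r=R$, and we put $r_\pm=R$. Otherwise we put $r_\pm(c)=C_0^{\pm1}\min\{c,1/c\}$. In both cases $r_-\le r\le r_+$, and $r_\pm$ are comparable to $\min\{c,1/c\}$.

\subsection{Estimates on time windows}
Fix a compact interval $J\subset(0,\infty)$ such that $\mathcal I=\{i:c_i\in J\}$ is non-empty along the sequence. We shall use the geometric means of the densities. Set
\[
A_i=\exp\int\log u_i,\qquad p_i=\int\Big(c_i|\nabla\log u_i|^2+\frac{q_i}{u_i}+\kappa\Big),\qquad A=\sum_{i\in\mathcal I}A_i,\qquad p=\sum_{i\in\mathcal I}\frac{A_i}Ap_i .
\]
Here $q_i/u_i+\kappa\ge0$. By \eqref{sys},
\begin{equation}\label{rep}
(\log A_i)'=\bar F-\kappa+p_i,\qquad(\log A)'=\bar F-\kappa+p .
\end{equation}
Since $A$ is bounded above, $\av p\le P+\kappa$. Lemma \ref{L3} thus gives
\begin{equation}\label{global}
\av p+T\av{h^2}\le C\sigma^2,\qquad a_*\av p-\av\Pi\le o(\sigma^2).
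\end{equation}

Let $\ell=\sigma^{-1/2}$. A window $I=[s,s+\ell]$ contains many periods, but it is short compared with the time scale of selection. Fix $\chi=\chi_0^2$ with $\chi_0\in C_c^\infty(\frac12,1)$ and $\int\chi=1$. Define
\[
[y]=\frac1\ell\int_I\chi\Big(\frac{t-s}\ell\Big)y\,dt,\qquad[y]_n=[e^{-\ii\omega_nt}y],\qquad E(s)=\frac1{\sigma^2\ell}\int_I\big(p+T\|h\|^2\big)dt .
\]
We have $[1]_n=O(\ell^{-3})=o(\sigma)$ uniformly in $n\ne0$. In particular, Bessel's inequality for any fixed finite set of the coefficients $[y]_n$ holds up to a factor $1+o(1)$.

On every window,
\begin{equation}\label{D}
D(s):=\frac1\ell\int_I\!\int(|F|+\kappa)U\le C\sigma(1+\sqrt E)+\sigma^2E .
\end{equation}
Apply $[\,\cdot\,]$ to \eqref{star} and integrate by parts in time. The left-hand side becomes $-\ell^{-1}$ times a term of the form $\int[u_i]_n\zeta$, with $\chi'$ and $S_n(c_i)\zeta$ in place of $\chi$ and $\zeta$. Treat this term in the same way, repeat once more, and sum over $i$. We obtain, uniformly in $n\ne0$,
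\begin{equation}\label{resp}
\int[U]_n\zeta=\int[FY]_n+O\big(\|\zeta\|_\infty(\kappa+\ell^{-1}D+\ell^{-3})\big),\qquad Y=\sum_iu_iS_n(c_i)\zeta .
\end{equation}
Since $|Y|\le C\|\zeta\|_\infty U$ and $\Pi\le-\sigma\int gh$, it follows that on every window
\begin{equation}\label{crude}
[\Pi]\le C\sigma^2(1+\sqrt E+\sigma E).
\end{equation}

The central estimate involves the function
\[
\Gamma(t)=\Big(a_*-\sum_{i\in\mathcal I}\bar u_i(t)\Big)\min_Jr_--\sum_{i\notin\mathcal I}r_+(c_i)\,\bar u_i(t).
\]

\begin{lemma}\label{L5}
Fix $\Lambda,\delta>0$ and let $V_\delta=\sum_{c_i\ge\delta}u_i$. Uniformly over the windows with $E(s)\le\Lambda$,
\[
\Big[\int(V_\delta-a_*)_+\Big]=o(1),\qquad a_*[p]-[\Pi]\ge\sigma^2\big(\Gamma(s)-o(1)\big).
\]
\end{lemma}

\begin{proof}
It suffices to prove the claims along a subsequence of an arbitrary sequence of such windows. Constants may now depend on $\Lambda$. The mean of $\|h\|^2$ over $I$ is $O(\sigma)$, the mean of $\|F\|^2$ is $O(\sigma^2)$, and $D=O(\sigma)$.

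Put $M_i=\bar u_i(s)$, $t_0=s+\ell/4$ and $t_1=s+\ell/2$. We may assume that $\sum M_i\delta_{c_i}$ converges weakly on $[0,\infty]$ to a measure $\nu^0$. We may also assume that, for every $n\ne0$, $[F]_n/\sigma$ converges weakly in $L^2$ to some $f_n$.

\emph{Step 1. Mixing.} By Duhamel's formula,
\[
\sum_i\|u_i(t)-e^{c_i(t-s)\Delta}u_i(s)\|_1\le2\ell D\to0\qquad(t\in I).
\]
In particular $\nu^0$ has mass $\bar m_0$. By \eqref{heat}, for every $\delta>0$,
\begin{equation}\label{flat}
\sup_{t_0\le t\le s+\ell}\ \sum_{c_i\ge\delta}\|u_i(t)-M_i\|_1\to0 .
\end{equation}
So $V_\delta$ is asymptotically constant on $\Omega\times[t_0,s+\ell]$. As $V_\delta\le m_0-h$, we deduce
\begin{equation}\label{cap}
\sum_{c_i\ge\delta}M_i\le a_*+o(1).
\end{equation}
The first claim follows.

\emph{Step 2. Identification of $f_n$.} In \eqref{resp} write
\[
Y=US_n(0)\zeta+\sum_iu_i\big(S_n(c_i)-S_n(0)\big)\zeta .
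\]
The terms with $c_i<\delta$ have a small sum in $L^1$ when $\delta$ is small. In the other terms we may replace $u_i$ by $M_i$, by \eqref{flat}. Hence $Y\to B_n\zeta$ in the $L^1$ mean over $\Omega\times[t_1,s+\ell]$. The convergence also holds in the $L^2$ mean, because $|Y|\le C(m_0+|h|)$.

The operator $B_n$ is symmetric for the bilinear pairing $\int f\zeta$. So \eqref{resp} gives
\begin{equation}\label{hn}
-\sigma^{-1}\int[h]_n\zeta\to\int(B_nf_n)\zeta\qquad\text{for every smooth }\zeta,
\end{equation}
and the left-hand side is $O(\|\zeta\|_\infty)$ uniformly in $n$. Passing to the limit in $[F]_n=\sigma[g]_n+T[h]_n$ yields $f_n+T_*B_nf_n=g_n$. Let $r$ be the corresponding function from Lemma \ref{L4}.

\emph{Step 3. An upper bound for $[\Pi]$.} By \eqref{hn} and dominated convergence,
\[
-\sigma^{-1}\Big[\int gh\Big]=-\sigma^{-1}\sum_{n\ne0}\int g_{-n}[h]_n\to\sum_{n\ne0}\re(B_nf_n,g_n).
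\]
Bessel's inequality and \eqref{hn} give $\liminf\sigma^{-2}T[\|h\|^2]\ge T_*\sum_n\|B_nf_n\|^2$. Therefore
\[
\limsup\sigma^{-2}[\Pi]\le\sum_n\re(B_nf_n,g_n-T_*B_nf_n)=\sum_n\re(B_nf_n,f_n)=\int r\,d\nu^0 .
\]
Since $r$ is continuous on $[0,\infty]$, this means that
\begin{equation}\label{upper}
\sigma^{-2}[\Pi]\le\sum_iM_ir(c_i)+o(1).
\end{equation}

\emph{Step 4. A lower bound for $[p_i]$.} We claim that
\begin{equation}\label{pi}
\sigma^{-2}[p_i]\ge r(c_i)-o(1)\qquad\text{uniformly in }i\in\mathcal I .
\end{equation}
It is enough to consider a sequence of indices with $c_i\to c\in J$ and $[p_i]=O(\sigma^2)$. For $k\ge1$ let $w_k=\int e_k\log u_i$. The integrand of $p_i$ is non-negative, so
\[
c_i\sum_k\lambda_kw_k^2\le p_i,\qquad\Big|w_k'+c_i\lambda_kw_k-\int Fe_k\Big|\le\|e_k\|_\infty p_i .
\]
In particular $[w_k^2]=O(\sigma^2)$. As $|\chi'|^2\le C\chi$, integration by parts gives $[w_k']_n=\ii\omega_n[w_k]_n+O(\sigma/\ell)$. Hence
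\[
\sigma^{-1}[w_k]_n\to\frac{(f_n,e_k)}{\ii\omega_n+c\lambda_k}.
\]
Bessel's inequality now gives \eqref{pi}.

\emph{Step 5. Geometric and arithmetic means.} We claim that
\begin{equation}\label{means}
\sum_{i\in\mathcal I}|A_i(t_1)-M_i|\to0 .
\end{equation}
By Jensen's inequality $A_i\le\bar u_i$, so in view of \eqref{flat} only a lower bound is needed.

Let $y$ solve $\partial_ty=c_i\Delta y$ with $y(t_0)=\min\{u_i(t_0),M_i\}$, and put $M_i^-=\bar y>0$. Then $y\le M_i$, and $\sum_{\mathcal I}(M_i-M_i^-)\to0$ by \eqref{flat}. By \eqref{heat}, $y(t_1)=(1+o(1))M_i^-$ uniformly in $x$ and in $i\in\mathcal I$. Let $v$ solve $-\partial_tv=c_i\Delta v$ on $[t_0,t_1]$ with $v(t_1)=1/y(t_1)$. Both problems carry Neumann conditions. We have $0<yv\le2M_i/M_i^-$.

The function $z=\log(u_i/y)$ is non-negative at $t_0$, and
\[
\partial_tz\ge c_i\Delta z+2c_i\nabla\log y\cdot\nabla z+F-\kappa .
\]
Since $\partial_t(yv)=c_i\operatorname{div}(v\nabla y-y\nabla v)$, it follows that $\frac d{dt}\int yvz\ge\int yv(F-\kappa)$. At time $t_1$ we have $yv=1$, so $\bar z(t_1)\ge-C\sigma\ell M_i/M_i^-$. Using $e^{-x}\ge1-x$, we get
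\[
A_i(t_1)\ge(1-o(1))\big(M_i^--C\sigma\ell M_i\big).
\]
Summation proves \eqref{means}.

\emph{Step 6. Conclusion.} By \eqref{rep}, $(\log(A_i/A))'\ge-p$, and $\int_Ip\le\Lambda\sigma^2\ell\to0$. The weight defining $[\,\cdot\,]$ is supported in $t>t_1$. Hence \eqref{pi} gives
\[
\sigma^{-2}[p]\ge\tilde r-o(1),\qquad\tilde r:=\sum_{i\in\mathcal I}\frac{A_i(t_1)}{A(t_1)}\,r(c_i)\ge\min_Jr_- .
\]
Write $a_*\tilde r=A(t_1)\tilde r+(a_*-A(t_1))\tilde r$. By \eqref{means} and \eqref{cap},
\[
a_*\sigma^{-2}[p]\ge\sum_{i\in\mathcal I}M_ir(c_i)+\Big(a_*-\sum_{i\in\mathcal I}M_i\Big)\min_Jr_--o(1).
\]
Subtracting \eqref{upper} and using $r\le r_+$ proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We average over the windows with $0\le s\le L-\ell$, and let $L\to\infty$ for each fixed solution. By \eqref{global}, the average of $E$ is at most $C$. So the windows with $E>\Lambda$ have density at most $C/\Lambda$.

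By \eqref{crude} and the Cauchy--Schwarz inequality, these windows contribute at most $C\Lambda^{-1/2}+C\sigma$ to the average of $\sigma^{-2}[\Pi]$. On them $[p]\ge0$, while $\Gamma$ and $\bar V_\delta$ are bounded. On all other windows Lemma \ref{L5} applies. The average of $[p]$ is at most $\av p$, and that of $[\Pi]$ equals $\av\Pi$. Using \eqref{global} once more and letting $\Lambda\to\infty$, we arrive at
\begin{equation}\label{key}
\limsup\av\Gamma\le0,\qquad\av{(V_\delta-a_*)_+}\to0 .
\end{equation}

(i) Pass to a subsequence along which $\nu$ converges weakly on $[0,\infty]$ to $\nu_\infty$. By Lemma \ref{L3}, the mass of $\nu_\infty$ is at most $a_*$. The phenotypes not counted in $\nu$ have $c_i\le T\sigma^{1/3}$, so their contribution to $\Gamma$ tends to zero.

Take $J=[\delta,1/\delta]$ with $\delta<1/2$, such that its endpoints are not atoms of $\nu_\infty$. The set $\mathcal I$ is non-empty by assumption. Since $r_+$ vanishes at $0$ and $\infty$, \eqref{key} gives
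\[
C_0^{-1}\delta\,\big(a_*-\nu_\infty(J)\big)\le\int_{[0,\infty]\setminus J}r_+\,d\nu_\infty\le C_0\,\delta\,\nu_\infty\big((0,\infty)\setminus J\big).
\]
Divide by $\delta$ and let $\delta\to0$. We obtain $\nu_\infty((0,\infty))\ge a_*$. Thus $\nu_\infty$ has mass $a_*$ and no atom at $0$ or $\infty$. As the subsequence was arbitrary, the measures $\nu$ are tight and $\av V\to a_*$.

By tightness, $\limsup\av{|V-V_\delta|}$ is small when $\delta$ is small. Hence \eqref{key} gives $\av{(V-a_*)_+}\to0$, and so $\av{|V-a_*|}\to0$. The statement about $U-V$ follows from $\av{h^2}\to0$.

(ii) Now $r_\pm=R$. Take $J=[c^\circ-\delta,c^\circ+\delta]$ with $\delta$ small. Then \eqref{key} implies
\[
a_*\min_JR\le\sum_iR(c_i)\av{u_i}+o(1).
\]
Passing to the limit and letting $\delta\to0$ gives $\int R\,d\nu_\infty\ge a_*R(c^\circ)$. If $R(c^\circ)=\max R$, the measure $\nu_\infty$, which has mass $a_*$, must be carried by the maximizers of $R$.

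The series \eqref{R} converges uniformly in the sector $|\arg c|<\pi/8$, so $R$ is analytic on $(0,\infty)$. It is positive and tends to zero at both ends. Hence it has finitely many maximizers.

(iii) Suppose that evolutionarily stable rates exist along a subsequence. Add to the resident $\theta_d$ the two functions \eqref{virtual}, with $d_2=\tau$ and $d_3=\sigma\eps^2/\tau$. Choose $s$ so small that $\kappa+u_2+u_3\le\sigma^3$. Part (i) applies to this solution of \eqref{sys}, and gives
\[
\av V\to a_*>0,\qquad \av{U-V}\to\bar m_0-a_*>0 .
\]
This is impossible, since the resident belongs to only one of the two classes.\qed

\end{document}
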